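\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hR}{h_{\R}}

\title{Global Rigidity of Real Entropy on Quasi-conformal Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filom proved that real entropy is constant on each connected component of the real locus of a quasi-conformal conjugacy class. We study the whole class. If the Julia set is connected, the real entropy takes at most three values in odd degrees $d\geq5$ and at most two in all other degrees. These bounds are attained in every degree. For Cantor Julia sets, the values on a single class can be dense in $[0,\log(d)]$. The main step is to show that the quasi-conformal symmetries of a non-Latt\`es map with connected Julia set act on that set through a finite group.
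\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article concerns the values of real entropy on a full quasi-conformal conjugacy class. The \emph{real entropy} $\hR(g)$ of $g\in\R(z)$ is the topological entropy of $g$ on the circle $\hat\R=\R\cup\{\infty\}$. Let $\mathcal M'_d$ be the space of M\"obius classes of real rational maps of degree $d\geq2$, and let $\mathcal S'$ consist of the classes with non-trivial automorphisms. Let ${\rm M}(f)$ be the set of classes of maps quasi-conformally conjugate to $f$. The main theorem of \cite{Fil1} says that $\hR:\mathcal M'_d-\mathcal S'\to[0,\log(d)]$ is continuous, surjective, and constant on each connected component of $\mathcal M'_d\cap{\rm M}(f)-\mathcal S'$. It does not compare different components, which is what we do here.

We allow a weaker relation than global conjugacy. Call $f$ and $g$ \emph{$\J$-equivalent} if some quasi-conformal homeomorphism $h$ of $\hat\C$ takes $\J(f)$ onto $\J(g)$ and satisfies $h\circ f=g\circ h$ near $\J(f)$. Two maps in one hyperbolic component are $\J$-equivalent. Set
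$$N(d)=\begin{cases}3&\text{if $d\geq5$ is odd,}\\2&\text{if $d$ is even or $d=3$.}\end{cases}$$

\begin{theorem}\label{main}
Let $f$ be a rational map of degree $d\geq2$ with connected Julia set. The real entropy takes at most $N(d)$ values on the set of all real maps $\J$-equivalent to $f$. In particular, it takes at most $N(d)$ values on the whole of $\mathcal M'_d\cap{\rm M}(f)-\mathcal S'$. For every $d\geq2$ there is such an $f\in\R(z)$ for which it takes exactly $N(d)$ values on the latter set.
\end{theorem}

No assumption is made on the critical orbits, and the first assertion includes all real forms of maps on the symmetry locus. The connectedness hypothesis cannot be dropped.

\begin{theorem}\label{dense}
For every $d\geq3$ there is a real map $f$ of degree $d$, with Cantor Julia set, such that the closure of
$\hR\left(\mathcal M'_d\cap{\rm M}(f)-\mathcal S'\right)$
equals $[0,\log(d)]$ if $d$ is odd and contains $[\log(2),\log(d)]$ if $d$ is even.
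\end{theorem}

Theorem \ref{main} rests on a statement about complex dynamics. Let $G(f)$ be the group of quasi-conformal homeomorphisms of $\hat\C$, of either orientation, which preserve $\J(f)$ and commute with $f$ near $\J(f)$.

\begin{theorem}\label{finite}
If $\J(f)$ is connected and $f$ is not a Latt\`es map, then $G(f)$ acts on $\J(f)$ through a finite group.
\end{theorem}

We do not treat conjugacies that are merely topological. Nor do we decide which maps with disconnected Julia set have only finitely many entropy values on their class.

\textbf{Motivation and earlier work.}
It is observed in \cite[\S4.1]{Fil1} that one hyperbolic component can carry different real entropies. In degree two, the real loci of hyperbolic components are described in \cite[Proposition 3.1]{Fil2}, and the connectedness of the level sets of $\hR$ is studied in \cite{Fil2,FP,Gao}. We know of no earlier bound for general quasi-conformal classes.

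The idea of comparing two real maps through their reflections comes from \cite[\S3]{Fil1}. The symmetry group of a Julia set, its normalization on the Fatou set, and the use of Nielsen realization go back to McMullen \cite{McM1}. For hyperbolic maps, Theorem \ref{finite} is essentially contained in that work; see also \cite{Mil2} for centers and real forms of hyperbolic components.

The difficulty for general maps is that a symmetry might act with infinite order on the invariant line fields of $\J(f)$. Proposition \ref{rigid} excludes this. It would also follow from the No Invariant Line Fields Conjecture, of which Ye, Chen and Zhao have recently proposed a proof (see the report in \cite[\S1]{GP}). Our argument is independent of that proposal. It uses the method, due to Sullivan and McMullen, of magnifying a line field at a density point; cf.\ \cite[\S3.5]{McM2}.

\textbf{Outline.}
In \S\ref{setup} we reduce Theorem \ref{finite} to Proposition \ref{rigid}, which is proved in \S\ref{rigidity}. The upper bounds of Theorem \ref{main} are obtained in \S\ref{counting} by counting reflections. The examples of \S\ref{examples} show that they are attained and prove Theorem \ref{dense}.

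\textbf{Notation and Terminology.}
We write $f^n$ for the $n^{\rm th}$ iterate, q.c.\ for quasi-conformal, and $K(\phi)$ and $\mu_\phi$ for the maximal dilatation and the Beltrami coefficient of $\phi$. The modulus of a cylinder is its height over its circumference. A simple closed curve is \emph{essential} rel a set if it has at least two points of that set on each side. Standard facts on iteration and on mapping classes are taken from \cite{Mil1} and \cite{FM}.

The entropy of a piecewise monotone circle map is the growth rate of the lap numbers of its iterates. If positive, it is the supremum of $\frac1\ell\log(s)$ over all \emph{horseshoes}: arcs $T$ containing $s$ subarcs with disjoint interiors, each mapped onto $T$ by the $\ell^{\rm th}$ iterate \cite{MSz}. The function $\hR$ is continuous on ${\rm Rat}_d(\R)$ \cite[\S2.3]{Fil1}.

\section{Symmetries of the Julia set}\label{setup}

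Until the end of \S\ref{counting}, the set $\J=\J(f)$ is connected and $G=G(f)$. Every Fatou component is then a disk, and its \emph{ideal boundary} is the circle provided by a Riemann map.

\subsection{Real structures}
Let $h$ be a $\J$-equivalence from $f$ to a real map $g$. We call the involution
$\sigma(z)=h^{-1}\big(\overline{h(z)}\big)$
a \emph{real structure}. It belongs to $G$ and reverses orientation. It has a fixed point in $\J$, since $\J(g)$ is connected and symmetric. The Fatou set carries no entropy (see \cite[\S3]{Fil1}), so
\begin{equation}\label{entropy}
\hR(g)=h_{\rm top}\left(f\restriction_{\J\cap{\rm Fix}(\sigma)}\right).
\end{equation}
We call this number the entropy of $\sigma$. It depends only on the conjugacy class of $\sigma\restriction_\J$ in $G\restriction_\J$.

\begin{example}\label{lattes}
If $f$ is a Latt\`es map, so is $g$. Then $g$ multiplies lengths in its flat orbifold metric by $\sqrt d$, and $\hat\R$ has finite length. A piecewise monotone map of constant slope $\sqrt d$ has entropy $\frac12\log(d)$ \cite{MSz}. So there is only one entropy value in this case; compare \cite[\S4.2]{Fil1}.
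\end{example}

\subsection{A subgroup of finite index}
Let $\U$ be the finite set of Fatou components that are periodic or meet the forward orbit of a critical point. Here orbits include their initial points. Let $Q$ be the closure of the union of the orbits of the critical points in $\J$, and put
$$P=Q\cup\bigcup_{U\in\U}\overline U,\qquad S=\hat\C-P.$$
The set $P$ is compact and forward invariant. It contains all critical points and has at least three elements.

Elements of $G$ permute the Fatou components and act on their ideal boundaries, commuting with the coverings induced by $f$. Hence they permute $\U$. They also permute the critical points in $\J$. Let $G_0$ be the normal subgroup of those elements which preserve orientation, fix each critical point in $\J$, and act trivially on the ideal boundary of each $U\in\U$.

\begin{lemma}\label{index}
The subgroup $G_0$ has finite index in $G$.
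\end{lemma}

\begin{proof}
The orientation-preserving elements which fix each critical point in $\J$ and preserve each $U\in\U$ form a subgroup of finite index. It fixes $Q$ pointwise. We show that it acts on the ideal boundary of each $U\in\U$ through a finite group.

If $U$ is an immediate attracting or parabolic basin, the return map on its ideal boundary is conjugate to $z^k$ with $k\geq2$. Only finitely many circle homeomorphisms commute with this map.

If $U$ is a Siegel disk, then $\partial U$ lies in the closure of the critical orbits. Orbits of Fatou points accumulate on $\J$ only at the finitely many parabolic points, so $\partial U\subset Q$. Let $\psi:\D\to U$ be a linearization. An element of our subgroup induces a rotation $R$ of $\partial\D$ and is the identity on $\partial U$. By Lindel\"of's theorem, $\psi$ and $\psi\circ R$ have the same radial limits almost everywhere. The Riesz uniqueness theorem gives $\psi=\psi\circ R$, so $R$ is the identity.

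Finally, an element acting trivially on the ideal boundary of $f(U)$ acts on that of $U$ by a deck transformation of a finite covering. This settles the preperiodic components.
\end{proof}

We shall use the following standard \emph{gluing principle}. A $K$-q.c.\ self-map of a disk which is trivial on the ideal boundary moves points a hyperbolic distance bounded in terms of $K$. Given one such map on each Fatou component, with a common $K$, the spherical displacement therefore tends to zero uniformly near $\J$. So the maps extend by the identity on $\J$ to a homeomorphism of $\hat\C$. It is q.c.\ by Rickman's lemma \cite[Lemma 2]{DH}.

\begin{proposition}\label{rigid}
Suppose $f$ is not a Latt\`es map. Let $\phi$ be an orientation-preserving q.c.\ homeomorphism of $\hat\C$ which commutes with $f$, is conformal on the Fatou set, and is the identity on $P$. Then $\phi$ is the identity.
\end{proposition}

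\begin{proof}[Proof of Theorem \ref{finite}, assuming Proposition \ref{rigid}]
Let $\phi\in G_0$. Define $\phi'$ to be $\phi$ on $\J$ and the identity on each $U\in\U$. For any other Fatou component $U$, let $n$ be the first time that $f^n(U)\in\U$. Then $f^n$ maps both $U$ and $\phi(U)$ conformally onto $f^n(U)$, and we set
$$\phi'=(f^n\restriction_{\phi(U)})^{-1}\circ f^n\quad\text{on }U.$$
The gluing principle applies to $\phi^{-1}\circ\phi'$, so $\phi'$ is a q.c.\ homeomorphism. It commutes with $f$ and is conformal on the Fatou set. It is the identity on $Q$ and, by continuity, on each $\overline U$ with $U\in\U$. By Proposition \ref{rigid} it is the identity. Hence
\begin{equation}\label{kernel}
\text{$G_0$ acts trivially on $\J$ and on all ideal boundaries.}
\end{equation}
Now apply Lemma \ref{index}.
\end{proof}

\section{Rigidity of symmetries}\label{rigidity}

This section proves Proposition \ref{rigid}. We may replace $\phi$ by an iterate, because a periodic orientation-preserving homeomorphism of the sphere with three fixed points is the identity.

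By \cite[\S6]{MS}, the $f$-invariant Beltrami coefficients of norm less than one supported on $\J$ form a finite-dimensional polydisk $\{\sum t_j\mu_j:|t_j|<1\}$, possibly a point. Here the $\mu_j$ have modulus one on disjoint invariant sets and vanish elsewhere. Pulling back by $\phi$ is an automorphism of this polydisk. After passing to an iterate, it acts on the $j^{\rm th}$ factor by a M\"obius map $a_j$. Then
$$\log K(\phi^k)=\max_j d_\D\big(0,a_j^k(0)\big).$$
If no $a_j$ is hyperbolic, this is $o(k)$. We treat that case first.

\subsection{Subexponential growth}
Assume $\log K(\phi^k)=o(k)$. We shall use the following form of Thurston's inequality, due to McMullen \cite[Theorem B.4]{McM2}. It is stated for any closed forward invariant set $P$ containing the critical values in \cite[Theorem 3.3]{CT}.

\begin{itemize}
\item[]\emph{Let $\Gamma$ be a finite family of disjoint, non-isotopic essential curves in $\hat\C-P$. Let $M_{\gamma\gamma'}=\sum1/\deg(f\restriction_\delta)$, summed over the components $\delta$ of $f^{-1}(\gamma')$ isotopic to $\gamma$. If $M$ has spectral radius at least one, then $f$ is postcritically finite with orbifold $(2,2,2,2)$, or $\Gamma$ includes a curve in a rotation domain.}
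\end{itemize}
Neither conclusion is possible here, since $f$ is not Latt\`es and the rotation domains lie in $P$.

Choose finite sets $Y_1\subset Y_2\subset\cdots$ with dense union in $P$, such that $|Y_1|\geq3$, $Y_1$ contains the critical values, and $f(Y_n)\subset Y_{n+1}$. Write $\sim_n$ for isotopy in $\hat\C-Y_n$.

The class of $\phi$ rel $Y_n$ has no pseudo-Anosov component, since that would force $K(\phi^k)$ to grow exponentially. It is a pure mapping class of a punctured sphere. So it preserves each piece of its canonical reduction and is pure and periodic there, hence trivial there. It is therefore a product of Dehn twists about disjoint essential curves. Let $\tau_n(\alpha)\in\mathbb Z$ be the exponent of the twist about $\alpha$, and let $\CC_n$ be the set of classes with $\tau_n\ne0$.

\begin{lemma}\label{collars}
The members of $\CC_n$ are the cores of disjoint annuli in $\hat\C-Y_n$ of a modulus $c>0$ independent of $n$.
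\end{lemma}

\begin{proof}
This is the annular cover estimate for twists; cf.\ \cite{Mat}. Let $\gamma\in\CC_n$ have geodesic length $\ell$. Its closed annular cover is $(\R/\mathbb Z)\times[0,m]$ with $m=\pi/\ell$. Lift the multitwist to the strip $\R\times[0,m]$, so that it is the identity on the complementary piece just below the core. It is then the translation by $\tau_n(\gamma)$ on the piece just above. These two pieces have non-empty periodic limit sets on the lower and upper boundary lines.

The lift of $\phi^3$ has the same boundary values as the lift of the cube of the multitwist. It therefore moves lower boundary points by less than $1$, and upper ones by an amount within $1$ of $3\tau_n(\gamma)$. So the image of each vertical segment has length at least $1$. Comparing extremal lengths gives $1/m\leq K(\phi)^3m$. Thus $\ell$ is uniformly bounded, and the collar lemma applies.
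\end{proof}

\begin{lemma}\label{system}
There are a countable family $\CC$ of disjoint, non-isotopic essential curves in $S$ and a function $\tau:\CC\to\mathbb Z-\{0\}$ with these properties.
\begin{enumerate}[(a)]
\item The curves are cores of disjoint annuli in $S$ of modulus $c$. Only finitely many have diameter above any given $\epsilon>0$.
\item If $\alpha$ is essential rel $Y_n$, then $\tau_n(\alpha)=\sum_{\gamma\in\CC,\,\gamma\sim_n\alpha}\tau(\gamma)$.
\item For $\gamma\in\CC$ we have $\tau(\gamma)=\sum_\delta\tau(f(\delta))/\deg(f\restriction_\delta)$, summed over the components $\delta$ of preimages of members of $\CC$ which are isotopic to $\gamma$ in $S$.
\end{enumerate}
Both sums are finite.
\end{lemma}

\begin{proof}
Forgetting marked points gives
$$\tau_n(\alpha)=\sum_{\gamma\in\CC_m,\ \gamma\sim_n\alpha}\tau_m(\gamma)\qquad(m\geq n).$$
In particular, each member of $\CC_m$ is $\sim_m$ to at least one member of $\CC_{m+1}$. So the number of terms is non-decreasing in $m$. It is bounded, by Lemma \ref{collars} and the Gr\"otzsch inequality. For large $m$, each term thus begins a sequence $\gamma_m,\gamma_{m+1},\dots$ in which $\gamma_{j+1}$ is the only member of $\CC_{j+1}$ with $\gamma_{j+1}\sim_j\gamma_j$. The exponent is constant along such a sequence. Identify sequences that eventually agree.

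The annuli along one sequence are conformal images of a fixed annulus, and they separate two fixed pairs of points. By Montel's and Hurwitz's theorems, a subsequence converges to an annulus of modulus $c$ which omits $\bigcup Y_n$, and hence omits $P$. A diagonal argument does this for all the sequences at once and gives disjoint limits. In each limit annulus $A$ choose a concentric curve whose squared spherical length is at most ${\rm area}(A)/c$. These curves, with the exponents of their sequences, satisfy (a) and (b).

For (c), lift through $f$ an isotopy rel $Y_{n+1}$ from $\phi^{d!}$ to a multitwist. It ends at the lifted multitwist, composed with a deck transformation of $f$. That deck transformation is M\"obius and fixes $Y_1$, so it is trivial. Now forget the points of $f^{-1}(Y_{n+1})-Y_n$ and use (b). For $\gamma\in\CC$ and large $n$ we get
$$\tau(\gamma)=\tau_n(\gamma)=\sum_{\delta\sim_n\gamma}\frac{\tau(f(\delta))}{\deg(f\restriction_\delta)},$$
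where $\delta$ runs over components of preimages of members of $\CC$. These have disjoint annuli of modulus at least $c/d$, so the index set is finite. It decreases with $n$.

It remains to see that $\delta\sim_n\gamma$ for all large $n$ implies isotopy in $S$. Put the curves in minimal position in $S$. Take $n$ so large that $Y_n$ meets every complementary region which meets $P$. By the bigon criterion the curves are disjoint. The annulus between them misses $Y_n$, and hence misses $P$.
\end{proof}

Write $\gamma\to\gamma'$ if $\gamma,\gamma'\in\CC$ and a component of $f^{-1}(\gamma')$ is isotopic to $\gamma$ in $S$. Finitely many arrows leave each curve.

\begin{lemma}\label{chain}
There is no infinite chain $\gamma_0\to\gamma_1\to\cdots$ of distinct curves.
\end{lemma}

\begin{proof}
In such a chain the diameters tend to zero. After discarding some initial terms, $\gamma_n$ bounds a small disk $D_n$ containing at most one critical value. The component of $f^{-1}(\gamma_{n+1})$ isotopic to $\gamma_n$ bounds a small disk $D_n'$, which $f$ maps properly onto $D_{n+1}$. Isotopic curves partition $P$ in the same way and both disks are small, so
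$$P_n:=P\cap D_n=P\cap D_n',\qquad f(P_n)\subset P_{n+1}.$$

Suppose a critical point $z$ lies in $P_n$ for all $n$ in an infinite set $I$. Fix $n\in I$. As $m\to\infty$ in $I$, the sets $f^{m-n}(P_n)\subset P_m$ shrink to $z$. In particular, $f^j(z)\in P_n$ for some $j\geq1$. It follows that
$$z=\lim f^{m-n}(f^j(z))=\lim f^j(f^{m-n}(z))=f^j(z).$$
So $z$ is superattracting and lies in the interior of $P$. This is impossible, because the curves $\gamma_m\subset S$ tend to $z$.

We may therefore assume that all the maps $D_n'\to D_{n+1}$ have degree one. The annulus of $\gamma_m$ then pulls back univalently under $f^m$ to an annulus of modulus $c$ whose core is isotopic to $\gamma_0$. This annulus omits $f^{-m}(P)$. A limit of these annuli is essential rel $P$ and omits $\bigcup_mf^{-m}(P)$. By Montel's theorem it lies in a Fatou component, which does not belong to $\U$. But such a component is a disk in $S$ and contains no essential curve.
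\end{proof}

Suppose $\CC\neq\emptyset$. By Lemma \ref{chain} and K\"onig's lemma, the curves reachable by arrows from a given curve form a finite set $\Gamma$. Lemma \ref{system}(c) gives $|\tau|\leq M|\tau|$ on $\Gamma$. So $M$ has spectral radius at least one, a contradiction.

Hence $\CC=\emptyset$, and by Lemma \ref{system}(b) the map $\phi$ is isotopic to the identity rel every $Y_n$. Lift the isotopy rel $Y_{n+1}$ through $f^n$. It ends at a deck transformation fixing $Y_1$, that is, at the identity. Thus $\phi$ fixes $f^{-n}(Y_1)$ pointwise for every $n$, and so fixes $\J$ pointwise. It is therefore conformal almost everywhere, and is the identity.

\subsection{Exponential growth}
Now assume that some $a_j$ is hyperbolic. We will show that $f$ is Latt\`es.

Let $\log K>0$ be the largest translation length of the $a_j$. Conjugating $f$ and $\phi$ by a q.c.\ map which is conformal on the Fatou set moves the origin of the polydisk to any point we like. We put it on the axis of each hyperbolic $a_j$, and at a point moved by less than $\log K$ in the other factors. Then $K(\phi)=K$. Moreover, there is an $f$-invariant Beltrami differential $\mu$, of modulus one on a set $E\subset\J$ of positive area and zero elsewhere, such that
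\begin{equation}\label{tk}
\mu_{\phi^k}=t_k\mu\ \text{ on }E,\qquad t_k=\frac{K^k-1}{K^k+1}\quad(k\in\mathbb Z).
\end{equation}

For points $z_i\in S$, a \emph{normalization} is a sequence of M\"obius maps $M_i$ such that $M_i(z_i)=1$, and $M_i(P)$ contains $0$ and $\infty$ but misses $\{|z-1|<1\}$. We denote a Hausdorff limit of the sets $M_i(P)$ by $P_\infty$.

\begin{lemma}\label{displacement}
The map $\phi$ preserves each component of $S$ and moves its points a uniformly bounded hyperbolic distance.
\end{lemma}

\begin{proof}
Otherwise, normalize at a sequence of counterexamples and put $\phi_i=M_i\phi M_i^{-1}$.

If $|P_\infty|\geq3$, a subsequence of the $\phi_i$ converges to a homeomorphism $\phi_\infty$ fixing $P_\infty$ pointwise. It preserves each complementary component $V$. Indeed, otherwise the map equal to $\phi_\infty$ on $V$ and to the identity elsewhere would be a non-surjective map of degree two. So a path joins $1$ to $\phi_\infty(1)$ off $P_\infty$, which bounds the displacement.

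If $P_\infty=\{0,\infty\}$, let $\{a_i<|z|<b_i\}$ be the largest such annulus around the unit circle missing $M_i(P)$. Here $a_i\to0$ and $b_i\to\infty$. If $a_i>0$, then $\phi_i$ fixes $0$, $\infty$ and a point of modulus $a_i$. The H\"older estimates for normalized $K$-q.c.\ maps make $\log(|\phi_i(1)|/a_i)$ comparable to $\log(1/a_i)$. Likewise $\log(b_i/|\phi_i(1)|)$ is comparable to $\log(b_i)$ if $b_i<\infty$. Hence $1$ and $\phi_i(1)$ are at bounded distance in the annulus.
\end{proof}

\subsubsection*{Blow-ups}
Since $\phi$ is conformal almost everywhere on $P$, the set $E\cap\bigcup f^{-n}(P)$ has area zero. Choose a finite point $x\in E-\bigcup f^{-n}(P)$ at which $\mu$ is approximately continuous. Choose $\theta$ so that, for $T_i(w)=x+r_i{\rm e}^{{\rm i}\theta}w$ and any $r_i\to0$, we have $T_i^*\mu\to1$ locally in measure. All limits in $i$ below are taken along a fixed non-principal ultrafilter.

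A \emph{blow-up} consists of scales $r_i\to0$, times $n_i$, and a domain $W$, as follows. Put $g_i=f^{n_i}\circ T_i$. We require that the Hausdorff limit $Z$ of $g_i^{-1}(P)$ have at least two points in $\C$, and that $W$ be a component of $\C-Z$. Boundaries of such domains are taken in $\C$, so $|\partial W|\geq2$.

Blow-ups exist. Take $n_i=i$, and let $p_i$ be a point of $f^{-i}(P)$ nearest to $x$. Let $r_i$ be the least distance from $p_i$ to a point of $f^{-i}(P)$ among those distances which are at least $|p_i-x|$. The preimages of $P$ accumulate at $x$, so $r_i\to0$. The set $Z$ has two points at distance one from each other, and it omits a disk or a punctured disk.

Fix a blow-up. Let $\psi_i$ be universal coverings from $\D$ onto the components of $\hat\C-g_i^{-1}(P)$ containing a chosen point of $W$, normalized at that point. By Hejhal's theorem \cite{Hej}, they converge to a universal covering $\psi:\D\to W$. Each $\pi_i=g_i\circ\psi_i$ is a universal covering of a component of $S$. Let $\tilde\G_k$ be the set of limits of lifts $\Phi_i$ of $\phi^k$ through $\pi_i$ for which $\Phi_i(0)$ stays in a compact subset of $\D$. The union of the $\tilde\G_k$ is a group, and $\tilde\G_1\neq\emptyset$ by Lemma \ref{displacement}. By Hurwitz's theorem, $\tilde\G_0$ contains the deck group of $\psi$.

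\begin{lemma}\label{affine}
Each $\Phi\in\tilde\G_k$ satisfies $\psi\circ\Phi=L\circ\psi$ for a map
$$L(u+{\rm i}v)=a(K^ku+{\rm i}v)+b,\qquad a\in\R-\{0\},\ b\in\C.$$
\end{lemma}

\begin{proof}
By invariance under $f$ and \eqref{tk}, the coefficients $\mu_{\Phi_i}=\psi_i^*T_i^*\mu_{\phi^k}$ converge locally in measure to $t_k\psi^*1$. This is therefore the coefficient of $\Phi$. A local branch $L$ of $\psi\Phi\psi^{-1}$ thus has the form $h(K^ku+{\rm i}v)$ with $h$ holomorphic. In the same way, $L^{-1}$ has coefficient $t_{-k}=-t_k$. For $k\ne0$ this forces $h'$ to be real. For $k=0$ the maps $\Phi_i$ preserve $\pi_i^*\mu$, so $L$ preserves the constant line field, and again $h'$ is real. Hence $h'$ is constant, and the identity extends to the connected set $\D$.
\end{proof}

Let $\G_k$ be the set of these maps $L$, and put $\G=\bigcup\G_k$. The group $\G$ preserves $W$ and has the normal subgroup $H=\G_0$. Fix $A\in\G_1$, so that $\G_k=HA^k$. There are two alternatives.

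\emph{Thick.} The injectivity radii of $S$ at $\pi_i(0)$ have a positive limit. Then $\tilde\G_0$ is discrete, $H$ is discrete, and $\D/\tilde\G_0=W/H$.

\emph{Thin.} These radii tend to zero. Then there are non-trivial deck transformations of $\pi_i$ tending to the identity, and their conjugates by the lifts $\Phi_i$ also tend to the identity. By the Margulis lemma, $\Phi_i$ normalizes the maximal cyclic subgroup containing them, and belongs to it if $k=0$. So $H$ is abelian, and $AhA^{-1}=h^{\pm1}$ for all $h\in H$.

Call a point \emph{special} if it lies on $\partial W$ or is fixed by an element of $\G-H$.

\begin{lemma}\label{types}
Every blow-up has one of the following types.
\begin{enumerate}[{\rm(I)}]
\item All special points lie on a line $\Sigma$. Each element of $\G-H$ preserves $\Sigma$, has eigenvalue $\pm1$ along it, and has its other eigenvalue of modulus different from one.
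\item The group $H$ contains a dilation, that is, a map with $|a|\neq1$. All special points lie in the union $\Sigma$ of the horizontal and vertical lines through its center.
\item The blow-up is thick, $H$ is a group of isometries containing a lattice of translations, $\G$ preserves area, and $\partial W$ is discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_j\in W$ tend to $w\in\partial W$. Lemma \ref{displacement} provides $L_j\in\G_1$ moving $w_j$ a bounded hyperbolic distance in $W$. Therefore
\begin{equation}\label{boundary}
w_j\to w\quad\text{and}\quad L_j(w_j)\to w.
\end{equation}
If $H$ is a discrete group of isometries, only finitely many $L_j$ occur, so $w$ is fixed by an element of $\G_1$. Let $\Lambda$ be the group of translations in $H$.

Suppose $H$ contains a dilation. As $H$ is discrete or abelian, $\Lambda$ is trivial. So $H$ is abelian, and all of $\G$ fixes the center of the dilation. In coordinates centered there, elements of $\G_k$ multiply $|u/v|$ by $K^k$. Together with \eqref{boundary}, this gives (II).

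Otherwise $a=\pm1$ on $H$. Suppose $\Lambda$ spans the plane. The blow-up cannot be thin, as the two eigenvalues of $A$ have different moduli. So $\Lambda$ is a lattice normalized by $A$, and $|\det A|=1$. The eigenvalues of $A$ then have moduli $K^{\pm1/2}$, so the fixed points of elements of $\G_1$ form a discrete set. This gives (III).

If $\Lambda$ spans a line, then in both the thick and the thin case $A$ has eigenvalue $\pm1$ in that direction. If $\Lambda$ is trivial, then $|H|\leq2$, and $A$ again has an eigenvalue $\pm1$. Indeed, otherwise the elements of $\G_1$ would have one and the same unique fixed point, whereas $|\partial W|\geq2$. In either case, consider the action on the set of lines parallel to this eigendirection. The group $H$ acts through a group of order at most two, and $A$ acts with a multiplier of modulus $K^{\pm1}$. So one line $\Sigma$ is invariant under $\G$. Elements of $\G_k$ multiply the distance to $\Sigma$ by $K^{\pm k}$. With \eqref{boundary}, this gives (I).
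\end{proof}

To exclude the first two types, we keep the scales and let the time increase.

\begin{lemma}\label{later}
Let $B\subset W$ be a compact convex set with non-empty interior $B^\circ$. There is a blow-up with domain $W'\supset B^\circ$ and groups $\G'_k$ such that:
\begin{enumerate}[(a)]
\item each $L\in\G_k$ with $L(B^\circ)\cap B^\circ\ne\emptyset$ belongs to $\G_k'$;
\item $B$ contains a special point of the new blow-up.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x$ is a density point of $\J$, the set $T_i(B^\circ)$ meets $\J$ for large $i$. So there is a last time $m_i\geq n_i$ at which $f^{m_i}(T_i(B))$ misses $P$. Put $g_i'=f^{m_i}\circ T_i$. The new limit set contains $Z$ and misses $B^\circ$. Let $W'$ be the complementary component containing $B^\circ$.

In (a), take a small disk in $B^\circ$ which $L$ maps into $B^\circ$. On it, $L$ is a limit of branches $L_i$ of $\psi_i\Phi_i\psi_i^{-1}$. These satisfy $g_iL_i=\phi^kg_i$, and hence $g_i'L_i=\phi^kg_i'$. So they determine lifts of $\phi^k$ for the new blow-up which move the origin a bounded distance. Thus $L\in\G_k'$.

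For (b), choose $w_i\in B$ with $g_i'(w_i)\in f^{-1}(P)$, and let $w=\lim w_i$. Then $w\in\overline{W'}$. The map $\phi$ permutes each fiber over $P$, so $\phi^{d!}$ fixes $g_i'(w_i)$. If $w\in W'$, the corresponding lifts give an element of $\G'_{d!}$ fixing $w$. Otherwise $w\in\partial W'$.
\end{proof}

Suppose a blow-up has type (II), with a dilation $h\in H$. Then $W$ contains a quadrant of $\C-\Sigma$. Choose $B$ in this quadrant with $h^2(B^\circ)\cap B^\circ\neq\emptyset$. The new blow-up contains the dilation $h^2$, so it has type (II) with the same $\Sigma$. This contradicts Lemma \ref{later}(b). Hence no blow-up has type (II).

Suppose a blow-up has type (I). Then $W$ contains a half-plane of $\C-\Sigma$. Choose $B$ in it with $A^2(B^\circ)\cap B^\circ\ne\emptyset$. The new blow-up contains $A^2$, which does not preserve area, so it has type (I). Its line is determined by $A^2$, and is therefore $\Sigma$. This contradicts Lemma \ref{later}(b) again.

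\subsubsection*{The lattice case}
We have shown that a blow-up of type (III) exists. Normalize at the points $\pi_i(0)$. Thickness implies $|P_\infty|\geq3$. By Hejhal's and Hurwitz's theorems, $M_i\pi_i$ converges to a universal covering, with deck group $\tilde\G_0$, of a component $S_\infty$ of $\hat\C-P_\infty$. Thus $S_\infty\cong W/H$ is conformally a compact surface with finitely many punctures. It follows that $P_\infty$ is finite.

The limit $\phi_\infty$ of $M_i\phi M_i^{-1}$ is the map induced by $A$. The differential ${\rm d}w^2$ descends to an integrable quadratic differential on $S_\infty$, for which $\phi_\infty$ is pseudo-Anosov with stretch factor $\sqrt K$. Choose sets $X_i\subset P$ of cardinality $|P_\infty|$ with $M_i(X_i)\to P_\infty$. Mapping classes are locally constant under uniform convergence. So for some $i$ the class of $\phi$ rel $X_i$ is pseudo-Anosov with the same stretch factor.

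Every q.c.\ map in that class has dilatation at least $K$, while $K(\phi)=K$. By Teichm\"uller's uniqueness theorem, $\mu_\phi=t_1\bar q/|q|$ for a non-zero meromorphic quadratic differential $q$ on $\hat\C$. Hence $\J=\hat\C$, and $\bar q/|q|$ is an $f$-invariant line field. A rational map with an invariant line field that is holomorphic on an open subset of its Julia set is Latt\`es \cite[Lemma 3.16]{McM2}. This contradiction completes the proof of Proposition \ref{rigid}, and with it that of Theorem \ref{finite}.\qed

\section{Global rigidity of real entropy}\label{counting}

By Example \ref{lattes}, we may assume that $f$ is not Latt\`es. We first realize its symmetries by rigid motions.

Let $X_0\subset\J$ be a finite $G$-invariant set containing the critical values in $\J$ and at least three regular values. By Theorem \ref{finite}, we can choose it to contain any prescribed finite subset of $\J$, and so that an element of $G$ which is trivial on $X_0$ is trivial on $\J$.

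\begin{proposition}\label{model}
There are a finite group $\bar G$, two faithful actions $\rho,\tilde\rho$ of $\bar G$ on spheres by elements of ${\rm O}(3)$, and a rational map $R$ of degree $d$ with $R\circ\tilde\rho=\rho\circ R$, such that the following hold. The group $\bar G$ is a quotient of $G$ through which the action on $\J$ and the orientation character factor. The two spheres contain copies of $X_0$ and $f^{-1}(X_0)$ respectively, on which the actions agree with that of $G$. Moreover, $R^{-1}(X_0)=f^{-1}(X_0)$, and $R=f$ on this set.
\end{proposition}

\begin{proof}
Choose a point $z_U$ in each $U\in\U$, and let $X=X_0\cup\{z_U\}$. Any element of $G$ can be changed on a compact subset of the Fatou set so as to preserve $X$. This does not alter its coset modulo $G_0$. An element of $G_0$ preserving $X$ is isotopic to the identity rel $X$. To see this, use \eqref{kernel} and perform the Alexander isotopy in each Fatou component, centered at the marked point if there is one. The dilatation does not increase, so the gluing principle applies.

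We get a homomorphism from $G$ to the extended mapping class group of $(\hat\C,X)$, with finite image $\bar G$. By Nielsen realization \cite{Ker}, there is a complex structure in which $\bar G$ is realized by conformal and anti-conformal maps preserving $X$. A finite group of such maps is conjugate into ${\rm O}(3)$. This gives $\rho$.

In each Fatou component $U$ containing critical points, alter $f$ on a large closed disk so that it becomes a cyclic covering branched only over $z_{f(U)}$. Call the resulting branched covering $F$. Its critical values lie in $X$. Each $\phi\in G$ preserving $X$ has a lift through $F$ which equals $\phi$ near $\J$: on each Fatou component, take the lift agreeing with $\phi$ near the ideal boundary. Lifting the isotopy from $\phi$ to $\rho(\phi)$ gives a lift $\tilde\rho(\phi)$ of $\rho(\phi)$ that equals $\phi$ on $f^{-1}(X_0)$. A lift is determined by its values on a regular fiber, so $\tilde\rho$ is an action of $\bar G$. It is faithful because $\rho$ is. Pulling back the complex structure by $F$ makes $F$ rational and $\tilde\rho$ conformal or anti-conformal.
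\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Let $\sigma_1,\dots,\sigma_n$ be real structures with distinct entropies. By \eqref{entropy}, their images in $\bar G$ are pairwise non-conjugate. Include in $X_0$ a fixed point of each $\sigma_j$ in $\J$, together with its image under $f$. In both actions, $\sigma_j$ is then an orientation-reversing involution with a fixed point, that is, a reflection.

Let $\mathcal W\subset\bar G$ be generated by the conjugates of the $\sigma_j$. It is a finite reflection group of rank at most three. Every reflection is conjugate to a simple one, so $n\leq3$.

Suppose $n=3$. By the classification of finite reflection groups, $\mathcal W$ has type $I_2(2k)\times A_1$ for some $k\geq1$, and so has order $8k$. It contains three distinct commuting reflections, whose product is the antipodal map in both actions. By Borsuk's theorem, $d=\deg R$ is odd.

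It remains to exclude $n=d=3$. Include in $X_0$ three fixed points of each $\sigma_j$ of positive entropy. If some $\sigma_j$ has entropy $\log(3)$, it fixes $\J$ pointwise by \cite[Theorem 1.3]{Fil1}. Distinct mirrors share only two points, so the other two entropies would both vanish. Thus two of the three entropies lie in $(0,\log(3))$.

Let $\sigma$ be one of these two real structures, and let $g$ be the corresponding real cubic map. A horseshoe for $g$ contains uncountably many Julia points. So some regular value in $\J(g)\cap\hat\R$ has more than one real preimage, and hence three. Some other regular value in $\J(g)\cap\hat\R$ has only one. Otherwise some real Julia point would have an entirely real backward orbit, giving $\J(g)\subset\hat\R$ and entropy $\log(3)$. Include the corresponding points of $\J$ in $X_0$.

The restriction of $R$ to the mirror of $\tilde\rho(\sigma)$ is now not a covering of circles. So this mirror contains a critical point of even local degree. That point is not fixed by a half-turn, since at such a fixed point the equivariant map $R$ is an odd function in linearizing coordinates. In $I_2(2k)\times A_1$, every point lying on two mirrors is fixed by a half-turn. Our critical point therefore has stabilizer $\{1,\sigma\}$, and its orbit has $4k\geq4$ points. The two non-conjugate choices of $\sigma$ give at least eight critical points. But $R$ has only four.
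\end{proof}

\section{Examples of classes with several entropy values}\label{examples}

The following lemma lets us work with hyperbolic components in place of q.c.\ classes.

\begin{lemma}\label{generic}
Let $\mathcal H\subset{\rm Rat}_d(\C)$ be a hyperbolic component containing a real map. There is a real $f\in\mathcal H$ with
$$\hR\left(\mathcal M'_d\cap{\rm M}(f)-\mathcal S'\right)\supseteq\{\hR(g):g\in\mathcal H\cap{\rm Rat}_d(\R)\}.$$
\end{lemma}

\begin{proof}
Let $\mathcal H^*\subset\mathcal H$ consist of the maps whose critical points are simple and have infinite, pairwise disjoint orbits. Its complement lies in a countable union of proper subvarieties, and $\mathcal H^*$ is path connected. It is also open. Indeed, the critical orbits of such a map give distinct points on the quotient tori of the attracting cycles, and this persists under perturbation. A connected family with constant critical orbit relations lies in one q.c.\ class \cite[\S7]{MS}.

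A proper complex subvariety is nowhere dense in ${\rm Rat}_d(\R)$. By Baire's theorem, every real $g\in\mathcal H$ is approximated by real maps in $\mathcal H^*$ without automorphisms. Nearby real maps have the same real entropy as $g$ by \cite[Proposition 1.2]{Fil1}. So any real $f\in\mathcal H^*$ will do.
\end{proof}

\subsection{Connected Julia sets}
A hyperbolic component is invariant under M\"obius conjugation, and its members have homeomorphic Julia sets. It is thus enough to find a hyperbolic map with connected Julia set having $N(d)$ invariant circles of distinct entropies.

\begin{example}\label{two}
The map $z^d$ has entropy $0$ on $\hat\R$ and $\log(d)$ on the unit circle.
\end{example}

\begin{example}\label{three}
Let $d\geq5$ be odd, and consider
$$f_p(z)=z^{d-2}\,\frac{z^2+p}{pz^2+1},\qquad1<p\leq p_0:=\frac d{d-4}.$$
This map commutes with $-z$, $1/z$ and $\bar z$. It preserves the real circle, the imaginary circle and the unit circle. On the last, its angular derivative is
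$$d-2-\frac{2(p^2-1)}{|z^2+p|^2}.$$
For $p<p_0$ there are four turning points on the unit circle, forming one orbit of the group $\{\pm z^{\pm1}\}$. The only other critical points are the fixed points $0$ and $\infty$, of odd local degree $d-2$. So $f_p$ is a covering on the real and imaginary circles. Counting zeros shows that the degrees are $\pm1$ and $\pm3$. The entropies are $0$ and $\log(3)$.

Let $e(p)$ be the entropy on the unit circle. At $p_0$ the circle map is monotone of degree $d-4$, so $e(p_0)=\log(d-4)$. As $p\to1$, the maps converge to $z^{d-2}$ away from $\pm{\rm i}$. That map has horseshoes avoiding $\pm{\rm i}$ with entropy arbitrarily close to $\log(d-2)$, and these persist. By continuity, there is a parameter interval on which $e$ is non-constant and
$$\log(d-4)<e(p)<\log(d-2).$$
In particular, $e(p)\notin\{0,\log(3)\}$ there.

For some $p$ in this interval, a positive iterate takes a turning point to a turning point. Otherwise the lap numbers of all iterates, and hence $e$, would be constant. By symmetry, all four turning points are then periodic. This $f_p$ is hyperbolic and postcritically finite, so its Julia set is connected. Its three circles have distinct entropies.
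\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds were proved in \S\ref{counting}. They are attained by Lemma \ref{generic} and Examples \ref{two} and \ref{three}.
\end{proof}

\subsection{Cantor Julia sets}
Fix $d\geq3$ and $1\leq k\leq d-2$ with $k\equiv d\pmod2$. Let $r$ be a real polynomial of degree $d-3$ which is positive on $[0,1]$. We require its zeros to be simple, to lie in $|z|<2$, and exactly $k-1$ of them to be real. Put
$$g_t(z)=M\,\frac{z(z-1)^2r(z)}{1-2z}+t,\qquad-2\leq t\leq2,$$
and let $D=\{|z|\leq3\}$. For a fixed large $M$ the following hold for all $t$.
\begin{itemize}
\item We have $|g_t(z)|\geq2|z|$ for $|z|\geq3$, and all critical values other than $g_t(1)=t$ lie outside $D$.
\item The set $g_t^{-1}(D)$ consists of $d-1$ disjoint small disks in $|z|<2$. The disk $D_1\ni1$ maps onto $D$ with degree two, and the others map univalently. Exactly $k$ of the others meet $\R$.
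\item On $D_1\cap\R$ the map has two laps, each with image $[-3,t]$. On the real part of the disk $D_0\ni0$ it is increasing.
\end{itemize}
Consequently $\hR(g_{-2})=\log(k)$ and $\hR(g_2)=\log(k+2)$. Call $t$ \emph{escaping} if $g_t^n(1)\to\infty$.

\begin{proposition}\label{plateau}
The function $\hR(g_t)$ is constant on every interval of non-escaping parameters.
\end{proposition}

\begin{proof}
Let $\eta(t)$ be the upper exponential growth rate of the number of real solutions of $g_t^n(x)=\pm3$. Then $\log(k)\leq\eta(t)\leq\hR(g_t)$. On an interval of non-escaping parameters, $\pm3$ are never critical values of an iterate. So these numbers of solutions are constant, and so is $\eta$. It suffices to prove that $\hR(g_t)=\eta(t)$.

Otherwise $g=g_t$ has a horseshoe $T$ with $\frac1\ell\log(s)>\eta$. No iterate of $T$ contains $\pm3$, since that would give $\eta\geq\frac1\ell\log(s)$. As $T$ contains non-escaping points, every iterate lies in $(-3,3)$. Hence each iterate lies in a single disk of $g^{-1}(D)$. Counting laps gives $s\leq2^\nu$, where $\nu$ is the number of $0\leq j<\ell$ with $g^j(T)\subset D_1$. For $k\geq2$ this contradicts $\eta\geq\log(2)$.

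Let $k=1$. The sequence of disks visited by $T$ is $\ell$-periodic. Since $s\geq2$, some iterate of $T$ contains $1$. So $1$ returns to $D_1$, say for the first time after $p$ steps. Now $g(1)$ is the maximum of $g$ on $D_1\cap\R$, and $g$ is increasing on $D_0\cap\R$, which lies to the left of $D_1$. Thus no real point of $D_1$ returns sooner, and $\nu\leq\ell/p$.

Consider the intervals $I_n=(g\restriction_{D_0})^{-(n-1)}(D_1\cap\R)$. They move to the left as $n$ increases, and $t\in I_p$. So both laps in $D_1$ cover $I_n$ for each $n>p$. The first return map to $D_1\cap\R$ therefore has two surjective branches of each return time $n>p$. Counting their compositions gives $\eta\geq-\log(u)$, where $u\in(0,1)$ solves $2u^{p+1}=1-u$. At $u_0=2^{-1/p}$ we have $2u_0^{p+1}=u_0\geq1-u_0$, so $u\leq u_0$. Hence
$$\eta\geq\frac1p\log(2)\geq\frac1\ell\log(s),$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
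By continuity and Proposition \ref{plateau}, the values of $\hR(g_t)$ at escaping parameters have closure containing $[\log(k),\log(k+2)]$. As $k$ varies, these intervals cover $[0,\log(d)]$ for odd $d$ and $[\log(2),\log(d)]$ for even $d$.

The immediate basin of $\infty$ for $g_t$ contains the connected set $\hat\C-g_t^{-1}(D)$, and hence all preimages of $\infty$. So it is the whole basin. For escaping $t$, the map $g_t$ is thus hyperbolic with all critical points in the immediate basin of a fixed point. Przytycki \cite{Prz} proved that such a map has a Cantor Julia set and that its hyperbolic component contains a polynomial. This polynomial has only one attracting cycle, so all its critical points escape. The locus of such polynomials is connected \cite[Corollary 6.2]{DP}. Therefore the maps $g_t$, for all $k$ and all escaping $t$, lie in one hyperbolic component. Lemma \ref{generic} finishes the proof.
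\end{proof}

\end{document}
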